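\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Ham{\operatorname{Ham}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Flux{\operatorname{Flux}}
\newcommand\len{\operatorname{length}}
\newcommand\area{\operatorname{area}}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\G{\mathcal G}
\newcommand\wt{\widetilde}

\begin{document}

\title[The autonomous and entropy metrics]{On the autonomous and entropy
metrics on Hamiltonian groups of surfaces of infinite area}
\author{Claude}
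\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a surface of finite type and infinite area. We prove that
Hamiltonian diffeomorphisms of $\Sigma$ with bounded topological entropy are
products of a bounded number of autonomous ones. Hence the autonomous and
entropy metrics on $\Ham(\Sigma)$ are bi-Lipschitz equivalent, which answers a
question of Brandenbursky and Khanevsky for these surfaces. On surfaces of
finite area, including closed ones, we obtain the same factorization up to a
bounded number of factors supported in discs.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Sigma$ be a connected oriented surface of finite type, that is, a closed
surface or the interior of a compact one, and fix an area form $\omega$ on it.
We write $\Ham(\Sigma)$ for the group of diffeomorphisms generated by smooth,
compactly supported, time-dependent Hamiltonians. Such a diffeomorphism is
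\emph{autonomous} if its Hamiltonian can be chosen independent of time.
Autonomous diffeomorphisms generate $\Ham(\Sigma)$ \cite{Ba}, and their
topological entropy $h$ is zero \cite{Young}. This gives two word norms:
\begin{align*}
\|f\|_{\Aut}&:=\min\{m \mid f=f_1\cdots f_m,\ \text{all } f_i \text{ autonomous}\},\\
\|f\|_{\Ent}&:=\min\{m \mid f=f_1\cdots f_m,\ f_i\in\Ham(\Sigma),\ h(f_i)=0\}.
\end{align*}
Both define bi-invariant metrics, and $\|f\|_{\Ent}\leq\|f\|_{\Aut}$.

Brandenbursky and Khanevsky asked whether these norms are equivalent
\cite[Section 5]{BKh}. In other words, is every zero-entropy map a product of
boundedly many autonomous ones? This is a metric form of Katok's question on
approximating zero-entropy systems by integrable ones. On the standard plane
both norms are bounded \cite{BKe}. On the disc and on closed surfaces both are
unbounded \cite{BM}, and Brandenbursky recently proved that Gambaudo--Ghys
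quasi-morphisms cannot tell them apart \cite{Br}. To our knowledge, the
standard plane was the only surface for which the answer was known. We give a
positive answer whenever the area is infinite.

\begin{main}\label{T:main}
Suppose that $\Sigma$ has infinite area, and let $h_0\geq0$. There is a number
$N$, depending only on $h_0$ and on the topological type of $\Sigma$, such that
every $f\in\Ham(\Sigma)$ with $h(f)\leq h_0$ satisfies $\|f\|_{\Aut}\leq N$. In
particular, the autonomous and entropy metrics on $\Ham(\Sigma)$ are
bi-Lipschitz equivalent.
\end{main}

In contrast with the plane, these metrics are unbounded as soon as $\Sigma$ has
positive genus, see Proposition \ref{P:unbounded}.

We deduce Theorem \ref{T:main} from a result which holds for any area. By a
\emph{disc} we mean an open subset diffeomorphic to $\R^2$. Let $\|f\|_*$ be
the least number of factors needed to write $f$ as a product of Hamiltonian
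diffeomorphisms, each of which is autonomous or compactly supported in a disc.

\begin{main}\label{T:discs}
Let $\Sigma$ be any surface of finite type, and let $h_0\geq 0$. There is a
number $N$, depending only on $h_0$ and on the topological type of $\Sigma$,
such that every $f\in\Ham(\Sigma)$ with $h(f)\leq h_0$ satisfies
$\|f\|_*\leq N$.
\end{main}

Question 2 of \cite{Br} asks for a homogeneous quasi-morphism which vanishes on
autonomous maps but not on all zero-entropy maps. Theorem \ref{T:discs} rules
out all quasi-morphisms which vanish on discs, however they are constructed.

\begin{maincor}\label{C:qm}
Let $\psi$ be a homogeneous quasi-morphism on $\Ham(\Sigma)$ with defect
$D_\psi$, which vanishes on autonomous maps and on maps supported in discs.
Then $|\psi(f)|\leq C D_\psi\, h(f)$ whenever $h(f)\leq1$, where $C$ depends
only on the topological type of $\Sigma$.
\end{maincor}

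\begin{rem}
We do not settle the question of \cite{BKh} for surfaces of finite area, which
is the case restated in \cite[Question 1]{Br}. There we have no bound for the
autonomous norm of the disc factors in Theorem \ref{T:discs}.
\end{rem}

Here is the plan of the proof. Using Yomdin's theorem, we find arcs $A$ cutting
the surface into a disc, and a metric in which both $A$ and $f^{-1}(A)$ consist
of boundedly many quasi-geodesics. The two systems may cross any number of
times, but their union has small separators. Splitting along these separators
shows that, up to a bounded error, $f$ only rotates disjoint annuli. We undo
the rotation by a flow, and then factor the map which remains.

Yomdin's theorem was used to bound quasi-morphisms by entropy in \cite{BM,Br},
and entropy was related to the fine curve graph in \cite{BHMMW,GM}. These
results control the iterates of $f$ asymptotically, whereas we need to factor
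$f$ itself. The sources of the other tools are given where we use them.

\section{Preliminaries}

We use two standard facts about discs. A compactly supported area-preserving
diffeomorphism of a disc is Hamiltonian, and a compact subset of a disjoint
union of discs lies in a single disc.

Throughout, $S$ is a compact connected oriented surface with non-empty boundary
and first Betti number $r\geq1$. Its universal cover is $\wt S$, and $F$ is the
deck group, which is free of rank $r$.

\subsection{Flux and shears}

Suppose that $S$ carries an area form $\omega$. Let $\G(S)$ be the group of
area-preserving diffeomorphisms $g$ having a lift $\wt g$ equal to the identity
near $\partial\wt S$. This is the identity component of the group of
area-preserving diffeomorphisms supported in the interior, and $\wt g$ commutes
with $F$. We view the flux as a homomorphism
$$\Flux\colon\G(S)\to H_1(S;\R).$$
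The intersection number of $\Flux(g)$ with a properly embedded arc $\gamma$ is
the integral over $x\in S$ of the algebraic number of times the trajectory of
$x$ crosses $\gamma$. It equals the signed area between $\gamma$ and
$g(\gamma)$. The kernel of $\Flux$ is the Hamiltonian group of the interior of
$S$, which we denote by $\Ham(S)$, see \cite[Chapter 10]{MS}.

For $g,g'\in\G(S)$ with the same flux put $d_*(g,g'):=\|g^{-1}g'\|_*$. This
distance is invariant under left and right multiplication by $\G(S)$.

An open annulus in the interior of $S$ which is fibered by circles, called
\emph{leaves}, has coordinates $(\theta,s)\in\R/\Z\times I$ in which
$\omega=d\theta\wedge ds$ and $s$ is constant on the leaves. A \emph{shear}
along it is a map
$$(\theta,s)\mapsto(\theta+\rho(s),s),\qquad \rho\in C_c^\infty(I),$$
extended by the identity. Its flux is $(\int\rho\,ds)[c]$, where $c$ is a leaf.

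\begin{lem}\label{L:shear}
A product of shears along disjoint annuli with zero total flux is autonomous.
In particular, two shears with the same flux are at distance at most one if
their annuli are disjoint, or if they are shears along the same fibered
annulus.
\end{lem}

\begin{proof}
The product is the time-one map of the vector field dual to the closed
compactly supported form $\sum\rho\,ds$. The class of this form in compactly
supported cohomology is Poincar\'e dual to the flux. Hence the form is the
differential of a compactly supported function.
\end{proof}

\subsection{Cut systems}

A \emph{cut system} $A$ is a union of disjoint, smooth, properly embedded arcs
$\gamma_1,\dots,\gamma_r$, transverse to $\partial S$, such that
$U:=S\setminus(A\cup\partial S)$ is a disc. Let $a_1,\dots,a_r$ be the basis of
$H_1(S;\Z)$ dual to these arcs.

The lifts of the arcs cut $\wt S$ into compact polygons $\Delta_v$, called
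\emph{tiles}. They are indexed by the vertices of the dual tree $T$, and $F$
acts freely and transitively on these vertices. Fix an equivariant map $p$ from
$\wt S$ to the vertices of $T$ with $x\in\Delta_{p(x)}$. The \emph{excursion}
of $g\in\G(S)$ is
$$e(g):=\sup_{x\in\wt S}d_T\big(p(x),p(\wt gx)\big).$$
It is subadditive, and the description of the flux above gives
\begin{equation}\label{eq:flux}
|\Flux(g)\cdot\gamma_j|\leq e(g)\area(S).
\end{equation}

Given a Riemannian metric on $S$, call a path \emph{minimal} if it is a
shortest path from its initial point to $\partial S$. The next lemma is a
version of the greedy system of loops of Erickson and Whittlesey \cite{EW}.

\begin{lem}\label{L:cut}
There is a cut system each of whose arcs is the union of two halves, where each
half, apart from an arbitrarily short piece, is arbitrarily $C^1$-close to a
minimal path.
\end{lem}

\begin{proof}
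For each $x$ choose a minimal path $\alpha_x$ from $x$. Consider the arcs
formed by $\alpha_x$ and another minimal path from $x$. We claim that they span
$H_1(S,\partial S;\Z/2)$. A cohomology class vanishing on them is a double
cover of $S$ trivialized over $\partial S$, in which transport along minimal
paths gives a well-defined section. This section is continuous, since limits of
minimal paths are minimal. So the class is zero.

Choose $r$ of these arcs which form a basis. A minimal path is a geodesic
orthogonal to $\partial S$, and each of its points other than the initial one
has a unique minimal path. Hence any two of the $2r$ minimal paths involved
either coincide, or are disjoint apart from a common initial point. Their union
is thus a disjoint union of stars, and the arcs in the star with center $x$
share the leg $\alpha_x$. Replace this leg by nearby parallel copies and round
the corners. We get $r$ disjoint arcs. They are homologically independent, so
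$S$ cut along them is connected. It has Euler characteristic one, so the arcs
form a cut system.
\end{proof}

\subsection{Growth of curves}

We say that a diffeomorphism $f$ of a compact surface has \emph{growth at most
$K$} if for every $C^\infty$-bounded family of curves $\alpha$ parametrized by
$[0,1]$ there is a constant $b$ such that
$$\len(f^j\circ\alpha)\leq bK^{|j|}$$
for all $j\in\Z$ and all $\alpha$ in the family.

\begin{thm}[Yomdin \cite{Yom}, see also \cite{Gr}]\label{T:Yomdin}
A $C^\infty$ diffeomorphism $f$ of a closed surface has growth at most $K$ for
every $K>e^{h(f)}$.
\end{thm}

The uniformity in $\alpha$ is part of Yomdin's estimate, whose constants depend
on the curve only through a bound for finitely many of its derivatives.

\section{Proofs}

In Subsections \ref{ss:excursion} and \ref{ss:untwist} we fix a cut system $A$
and an area form on $S$, rescaled to have total area one. There $C$ denotes
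various constants which depend only on the topological type of $S$ and on the
number $k$ in the statements.

\subsection{Diffeomorphisms of bounded excursion}\label{ss:excursion}

Militon proved that bounded displacement in the universal cover bounds the
fragmentation norm of a homeomorphism \cite{Mi}. We need a Hamiltonian
counterpart.

\begin{prop}\label{P:excursion}
If $g\in\Ham(S)$ and $e(g)\leq k$, then $\|g\|_*\leq C$.
\end{prop}

For $g\in\G(S)$ write $\Delta'_v:=\wt g(\Delta_v)$ and
$$P(g):=\{(v,w)\mid \Delta'_v\cap\Delta_w\neq\emptyset\}.$$
This set is $F$-invariant. We will shrink it by \emph{elementary} shears. These
are the shears with $|\rho|<1$ whose leaves meet $A$ once, transversally. The
flux of such a shear is $ua_j$ for some $j$, with $|u|\leq1$.

Let $\gamma=\Delta_w\cap\Delta_{w'}$ be a side of a tile. Let
$Y\cong I\times[0,1]$ be a rectangle in $\Delta_w$ which meets
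$\partial\Delta_w$ exactly in its base $I\times\{0\}$, and suppose that the
base lies in the interior of $\gamma$. Project $Y$ to $S$, and attach a band in
$U$ which joins its top to the other side of its base. Since $S$ is oriented,
the result is an annulus. Fiber its interior by circles extending the segments
$\{t\}\times[0,1]$, oriented from the top to the base. Let $\ell(s)<1$ be the
$\theta$-length of the segment on the leaf $s$. A \emph{push of $Y$} is a shear
$\sigma$ along this annulus with $0\leq\rho<\ell$. It is elementary, and
\begin{equation}\label{eq:push}
\wt\sigma x\in\Delta_z,\ x\notin\Delta_z\quad\Longrightarrow\quad
x\in aY\ \text{and}\ z=aw'\ \text{for some } a\in F.
\end{equation}

\begin{lem}\label{L:push}
Suppose that every $\Delta'_u$ which meets $Y$ also meets $\gamma$. Then
$P(\sigma g)\subset P(g)$ for every push $\sigma$ of $Y$.
\end{lem}

\begin{proof}
Let $x\in\Delta'_u$ and $\wt\sigma x\in\Delta_z$. If $x\notin\Delta_z$, then by
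\eqref{eq:push} the set $\Delta'_u$ meets $aY$, and hence meets
$a\gamma\subset\Delta_z$. In either case $(u,z)\in P(g)$.
\end{proof}

\begin{lem}\label{L:remove}
If $P(g)$ contains a pair at distance at least two, then there is an elementary
shear $\sigma$ with $P(\sigma g)\subsetneq P(g)$.
\end{lem}

\begin{proof}
Take $(v,w)\in P(g)$ at maximal distance. Let $v'$ and $w'$ be the neighbors of
$v$ and $w$ on the segment $[v,w]$, and put
$$\gamma:=\Delta_w\cap\Delta_{w'},\qquad Z:=\Delta'_v\cap\Delta_w.$$
The set $Z$ misses $\partial\wt S$, where $\wt g$ is the identity. By
maximality, $Z$ meets $\partial\Delta_w$ only in the interior of $\gamma$, and
it meets $\Delta'_u$ only for $u=v$ or $u=v'$. The arc
$\Delta'_v\cap\Delta'_{v'}$ has its endpoints in $\Delta_v$, which $\gamma$
separates from $\Delta_w$. So $\Delta'_v$ meets $\gamma$, and $\Delta'_{v'}$
meets $\gamma$ if it meets $Z$.

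Let $E$ be the union of the closed arc
$\overline{\partial\Delta_w\setminus\gamma}$ and of the sets
$\Delta'_u\cap\Delta_w$ with $\Delta'_u\cap\gamma=\emptyset$. It is compact,
and it misses $Z$ and the interior of $\gamma$. Every $\Delta'_u$ is path
connected and reaches $\partial\wt S$. Hence every point of
$\Delta'_u\cap\Delta_w$ is joined within this set to $\partial\Delta_w$. It
follows that $E$ is connected, and that $Z$ lies in the component $\Omega$ of
$\Delta_w\setminus E$ which contains the interior of $\gamma$. Since $E$ is
connected, $\Omega$ is simply connected, and so it is a half-plane. Choose a
rectangle $Y\subset\Omega$ as above with
$Z\subset\operatorname{int}(I)\times[0,1)$. Let $\sigma$ be a push of $Y$ with
$\rho$ so close to $\ell$ that $\wt\sigma(Z)$ lies in the interior of
$\Delta_{w'}$.

By Lemma \ref{L:push} we have $P(\sigma g)\subset P(g)$. Suppose that
$x\in\Delta'_v$ and $\wt\sigma x\in\Delta_w$. Then $x\notin Z$, so
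\eqref{eq:push} gives $a\in F$ with $x\in\Delta_{aw}$ and $aw'=w$. No element
of $F$ inverts an edge, so $aw$ is a neighbor of $w$ other than $w'$. This
contradicts maximality. Thus $(v,w)\notin P(\sigma g)$.
\end{proof}

\begin{lem}\label{L:adjacent}
Suppose that all pairs in $P(g)$ are at distance at most one. If $g$ is
Hamiltonian, then $\|g\|_*\leq2$. In general, there are elementary shears
$\sigma_1,\dots,\sigma_r$ such that $\sigma_r\cdots\sigma_1g$ is Hamiltonian
and has norm at most two.
\end{lem}

\begin{proof}
By the hypothesis, the sets $\gamma\cup\wt g(\gamma)$, where $\gamma$ runs over
the lifts of the arcs, are pairwise disjoint. Each of them reaches
$\partial\wt S$, so they remain disjoint when we add to each one its
complementary components which miss $\partial\wt S$. Taking small neighborhoods
and projecting, we obtain disjoint strips $V_1,\dots,V_r$ in $S$, with ends on
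$\partial S$, such that $\gamma_j$ and $g(\gamma_j)$ run through $V_j$ from one
end to the other.

Suppose that $\Flux(g)=0$. Then $\gamma_j$ and $g(\gamma_j)$ divide the area of
$V_j$ in the same way. By isotopy extension and Moser's theorem \cite{Mo},
there is an area-preserving $g_1$, supported in the interiors of the strips,
which agrees with $g$ near $A$. Both $g_1$ and $g_1^{-1}g$ are supported in
discs.

In general, let $u\geq0$ be the absolute value of the flux of $g$ through
$\gamma_j$. The side of $V_j\setminus\gamma_j$ into which this flux is directed
has area greater than $u$. So it contains a rectangle $Y$ based on $\gamma_j$
of area greater than $u$. A lift of $Y$ based on $\gamma$ meets only the two
sets $\Delta'_v$ adjacent to $\wt g(\gamma)$, and these contain the endpoints
of $\gamma$. A push of $Y$ with $\int\rho\,ds=u$ cancels the flux through
$\gamma_j$ and does not change the flux through the other arcs. By Lemma
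\ref{L:push} it preserves the hypothesis. We do this for $j=1,\dots,r$ in turn.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:excursion}]
Pairs in $P(g)$ are at distance at most $k+2$, so they form at most $C$ orbits.
By Lemmas \ref{L:remove} and \ref{L:adjacent} there are elementary shears
$\sigma_1,\dots,\sigma_m$, with $m\leq C$ and zero total flux, such that
$\|\sigma_m\cdots\sigma_1g\|_*\leq2$. It remains to bound
$\|\sigma_m\cdots\sigma_1\|_*$. Write $\Flux(\sigma_i)=u_ia_{j_i}$.

For each $j$ fix a one-parameter group $\beta_j^u$ of shears with flux $ua_j$,
whose leaves meet $A$ once. Consider $\sigma_i$ and put $j=j_i$. In the
boundary of a tile, the two copies of an endpoint of $\gamma_j$ are joined by
an arc which contains neither copy of $\gamma_j$. This arc misses the supports
of $\sigma_i$ and $\beta_j^{u_i}$. A nearby parallel arc therefore projects to
a simple closed curve in the class $a_j$ which misses both supports. Comparing
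both shears with a shear along this curve, we get
$d_*(\sigma_i,\beta_j^{u_i})\leq2$ from Lemma \ref{L:shear}.

Thus $\sigma_m\cdots\sigma_1$ is within distance $2m$ of the endpoint of the
path
$$t\mapsto\beta_{j_m}^{tu_m}\cdots\beta_{j_1}^{tu_1},\qquad 0\leq t\leq1.$$
This path lies in $\Ham(S)$. In a fixed metric, its speed is bounded in terms
of $m$ and the flows $\beta_j$. Cut it into boundedly many steps, each of which
moves points less than the distance between non-adjacent tiles. By Lemma
\ref{L:adjacent} each step has norm at most two.

Finally, this bound can be chosen to depend only on $k$ and on the topological
type of $S$. Indeed, there are finitely many pairs $(S,A)$ up to
diffeomorphism. Since $U$ is a disc, two area forms of total area one differ by
the differential of a form which vanishes on vectors tangent to
$A\cup\partial S$. The corresponding Moser isotopy preserves $A$.
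\end{proof}

\subsection{Untwisting}\label{ss:untwist}

\begin{defn}
A homeomorphism $\varphi$ of $\wt S$ commuting with $F$ is
\emph{$k$-twist-like} with respect to $A$ if there is a finite family
$\mathcal C$ of disjoint non-contractible simple closed curves in the interior
of $S$ with the following properties.
\begin{itemize}
\item Each curve of $\mathcal C$ meets $A$ transversally in at most $k$ points.
\item For each component $R$ of the preimage of $S\setminus\bigcup\mathcal C$
there is an element $\tau_R$ in the center of the stabilizer of $R$ such that
$$d_T\big(p(\tau_Ry),p(\varphi y)\big)\leq k\qquad\text{for all } y\in\overline R.$$
\item If $R$ contains a point of $\partial\wt S$ fixed by $\varphi$, then
$\tau_R=1$.
\end{itemize}
\end{defn}

The number of curves is not restricted. We may choose the $\tau_R$
equivariantly. Note that $\tau_R\neq1$ is possible only if $R$ covers an
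annulus.

\begin{prop}\label{P:untwist}
If $f\in\Ham(S)$ and $\wt f$ is $k$-twist-like, then $\|f\|_*\leq C$.
\end{prop}

\begin{proof}
Give the curves of $\mathcal C$ thin disjoint collars, fibered by circles which
meet $A$ transversally in at most $k$ points. Take the union of the annuli
covered by regions with $\tau_R\neq1$ and of the collars of their boundary
curves. It misses $\partial S$, and its components are open annuli, which we
call \emph{chains}. Extend the fibration of the collars over each chain.

Let $R$ and $R'$ be adjacent along a lift of a curve in a chain, and let
$c\in F$ generate the stabilizer of this lift. Then $\tau_R=c^n$ and
$\tau_{R'}=c^{n'}$ for some integers $n,n'$. At a point $y$ of the lift we have
$d_T(c^np(y),c^{n'}p(y))\leq2k$, so $|n-n'|\leq2k$.

Let $\phi$ be the product of the shears along the chains defined as follows.
Outside the collars, $\rho$ equals the exponent $n$ of the region. In each
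collar, it passes monotonically from $n$ to $n'$. For $y\in\overline R$, the
point $\wt\phi y$ either equals $\tau_Ry$, or is joined to it by at most $2k$
turns along a leaf of a collar. Hence $d_T(p(\wt\phi y),p(\wt fy))\leq C$ for
all $y$. In other words,
$$g:=f\phi^{-1}\quad\text{satisfies}\quad e(g)\leq C.$$

The map $\phi$ need not be Hamiltonian. However, $\Flux(\phi)=-\Flux(g)$ is
bounded by \eqref{eq:flux}. It lies in the span of the classes of the chains,
which are integer vectors with entries of absolute value at most $k$. By
Cramer's rule,
$$\Flux(\phi)=\sum_{i=1}^m u_i[c_i],\qquad m\leq r,\quad |u_i|\leq C,$$
where the $c_i\in\mathcal C$ lie in distinct chains. Let $N_i$ be the collar of
$c_i$, and let $N_i'\subset N_i$ be a smaller closed collar made of leaves. Let
$\phi_i$ be a shear supported in $N'_i$ with flux $u_i[c_i]$. By Lemma
\ref{L:shear}, $d_*(\phi,\phi_1\cdots\phi_m)\leq1$.

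We now slow down $\phi_i$ by spreading it over a large annulus. Every component
of $U\setminus N'_i$ meets $N_i$. Hence there is a diffeomorphism $\chi_i$,
supported in $U\setminus N'_i$ and not required to preserve area, such that
$\chi_i(N_i)$ has area at least $1/2$. The leaves of $\chi_i(N_i)$ still meet
$A$ at most $k$ times, and they include the leaves of $N_i'$. Choose a shear
$\phi_i'$ along $\chi_i(N_i)$ with flux $u_i[c_i]$ and $|\rho|\leq3|u_i|$. Then
$e(\phi'_i)\leq C$, and $d_*(\phi_i,\phi'_i)\leq1$ by Lemma \ref{L:shear}.

It follows that $f=g\phi$ is within distance $r+1$ of $g\phi'_1\cdots\phi'_m$.
The latter map is Hamiltonian and has excursion at most $C$, so Proposition
\ref{P:excursion} applies.
\end{proof}

\subsection{Diffeomorphisms of bounded growth}

The following proposition is the key step. It does not involve an area form.

\begin{prop}\label{P:key}
Let $f$ be a diffeomorphism of $S$ of growth at most $K$, with a lift $\wt f$
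commuting with $F$. Then $\wt f$ is $k$-twist-like with respect to some cut
system, where $k$ depends only on $K$ and $r$.
\end{prop}

\begin{proof}
We may assume that $K$ is a positive integer. Put
$$L:=2K,\qquad D:=24rL^2,\qquad W:=2D^2.$$

\emph{Step 1: the metric and the arcs.}
Choose a Riemannian metric $\mu$ on $S$ in which every non-contractible loop is
longer than $20L^2$. As in the construction of Lyapunov metrics (compare
\cite{HKR}), consider
$$\mu_n:=\sum_{|j|\leq n}L^{-2|j|}(f^j)^*\mu,$$
and let $d_n$ be the associated distance on $S$. Then
\begin{equation}\label{eq:metrics}
\mu_n\leq\mu_{n+1},\qquad (f^{\pm1})^*\mu_n\leq L^2\mu_{n+1}.
\end{equation}
The tensors $\mu_n$ may diverge, but the distances converge. Indeed, join
nearby points $x,y$ by a straight segment $\alpha$ in one of finitely many
convex charts. Then
$$d_n(x,y)\leq\sum_{j\in\Z}L^{-|j|}\len_\mu(f^j\circ\alpha).$$
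The $j$-th term is at most $b2^{-|j|}$, and it tends to zero uniformly as
$d_0(x,y)\to0$. So the increasing sequence $d_n$ is equicontinuous and bounded,
and it converges uniformly. Fix $n$ with $d_{n+1}\leq d_{n-1}+1$.

Let $\alpha$ be a segment, with endpoints $y$ and $y'$, of a minimal path for
$\mu_{n+1}$. By \eqref{eq:metrics},
\begin{align*}
\len_{\mu_n}(\alpha)&\leq d_{n+1}(y,y')\leq d_n(y,y')+1,\\
\len_{\mu_n}(f^{-1}\alpha)&\leq L\big(d_{n-1}(y,y')+1\big)
\leq L^2\big(d_n(f^{-1}y,f^{-1}y')+1\big).
\end{align*}
From now on, lengths, distances and closed balls refer to $\mu_n$. Let $A$ be a
cut system given by Lemma \ref{L:cut} for $\mu_{n+1}$. Let $f_1$ be a
$C^1$-small perturbation of $f$ such that $B:=f_1^{-1}(A)$ is transverse to $A$
and has no common endpoint with it. The union $\Gamma:=A\cup B$ consists of
$4r$ halves of arcs. If the perturbations are small enough, every segment of a
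half, with endpoints $y$ and $y'$, satisfies
\begin{equation}\label{eq:chord}
\len\leq L^2\big(d_n(y,y')+2\big).
\end{equation}
Put $p':=p\circ\wt f_1$, where $\wt f_1$ is the lift close to $\wt f$. This map
is equivariant, it is locally constant away from the lifts of $B$, and it is
within distance one of $p\circ\wt f$.

Let $z\in S$ and $\lambda\geq1$. By \eqref{eq:chord}, the part of $\Gamma$ in
the ball of radius $2\lambda$ about $z$ is contained in $4r$ segments, each of
length at most $6L^2\lambda$. This has two consequences, the second by the
coarea inequality.
\begin{enumerate}
\item[(a)] This part of $\Gamma$ is covered by $D$ balls of radius $\lambda/2$.
\item[(b)] For $t$ in a subset of $[\lambda,2\lambda]$ of positive measure, at
most $D$ points of $\Gamma$ are at distance $t$ from $z$.
\end{enumerate}

\emph{Step 2: splitting the graph.}
Let $V$ consist of the points of $A\cap B$ and of the points dividing the arcs
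into halves. These vertices cut $\Gamma$ into edges, $4r$ of which end on
$\partial S$. For $X\subset V$ let $\partial X$ be the set of edges with
exactly one end in $X$. Call $X$ \emph{small} if it lies in a ball of radius
two and $|\partial X|\leq2W$. We combine the balanced separator argument of
Robertson and Seymour \cite{RS} with the choice of a smallest heavy ball, as in
\cite{HP}.

We claim that every non-empty $X$ with $|\partial X|\leq W$ has a partition
$X=X_1\sqcup X_2$ such that $X_1\neq\emptyset$, $|\partial X_2|\leq W$, and
either $X_1$ is small, or $|\partial X_1|\leq W$ and $X_2\neq\emptyset$.

Put $q:=|\partial X|$. Since the arcs reach $\partial S$, we have $q\geq1$. For
each edge of $\partial X$ place a mark at its end in $X$. Let $\lambda\geq1$ be
the least radius for which some ball contains at least $q/(2D)$ marks, and let
$z$ be its center. Choose $t$ as in (b), different from the distances from $z$
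to the vertices. Let $X_1$ be the part of $X$ within distance $t$ of $z$. At
most $D$ edges join $X_1$ to $X_2:=X\setminus X_1$. Hence
$$|\partial X_1|\leq W+D\leq 2W,\qquad
|\partial X_2|\leq\Big(1-\frac1{2D}\Big)W+D=W.$$
If $\lambda=1$, then $X_1$ is small. If $\lambda>1$, then every ball of radius
$\lambda/2$ contains fewer than $q/(2D)$ marks. By (a), $X_1$ carries fewer
than $q/2$ marks. So $X_2\neq\emptyset$ and $|\partial X_1|\leq W/2+D\leq W$.
This proves the claim.

Start with $V$, for which $|\partial V|=4r\leq W$, and keep splitting the sets
which are not small. Such a set splits into two non-empty parts, so the process
stops. We obtain a nested family of sets $X$ with $|\partial X|\leq2W$, whose
minimal members are small.

\emph{Step 3: the curves.}
For each $X$ in this family, let $N(X)$ be a closed regular neighborhood, in
the interior of $S$, of the subgraph spanned by $X$. We arrange that
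$\partial N(X)$ meets $\Gamma$ transversally, once on each edge of
$\partial X$, and that $N(X_1)$ and $N(X_2)$ are disjoint and lie in the
interior of $N(X)$. The components of all the $\partial N(X)$ are disjoint
simple closed curves, each meeting $\Gamma$ at most $2W$ times. Let
$\mathcal C$ consist of the non-contractible ones. The others bound closed
discs, which we call \emph{caps}. Any two caps are nested or disjoint.

Suppose that $X$ is small. By \eqref{eq:chord}, the subgraph it spans lies in a
ball of radius $2+6L^2\leq8L^2$. Every loop in this ball is a product of loops
shorter than $20L^2$, and so is contractible. Thus all boundary curves of
$N(X)$ bound caps. Each component of $N(X)$ lies in one of them, since
otherwise this component together with its caps would be a closed surface.

Let $Q$ be a component of $S\setminus\bigcup\mathcal C$, and let $Q_0$ be $Q$
with the caps removed. Then $Q_0$ is a component of the complement of all the
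curves, and by the last paragraph it is not contained in $N(X)$ for a small
$X$. Hence it is a component of $S\setminus N(V)$ or of some
$\operatorname{int}N(X)\setminus(N(X_1)\cup N(X_2))$. In both cases it meets
$\Gamma$ in at most $4W$ disjoint segments.

A loop which misses $\Gamma$ is contractible in $S$. So the image of
$\pi_1(Q_0)$ in $\pi_1(S)$, which is also the image of $\pi_1(Q)$, is generated
by loops crossing each segment at most twice. Any two points of $Q_0$ are
joined by a path crossing each segment at most once. Moreover, a lift of an arc
which meets a lift of a cap must meet its boundary. Thus $p$ and $p'$ vary by
at most $2W$ on a lift of a cap.

Consequently there is a constant $M$, depending only on $W$, with the following
properties. Let $R$ be a lift of $Q$ with stabilizer $F_R$, and let
$x\in\overline R$.
\begin{enumerate}
\item[(c)] The group $F_R$ is generated by elements which move both $p(x)$ and
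$p'(x)$ by at most $M$.
\item[(d)] Every $F_R$-orbit in $\overline R$ contains a point $y$ with
$d_T(p(x),p(y))\leq M$ and $d_T(p'(x),p'(y))\leq M$.
\end{enumerate}

\emph{Step 4: the elements $\tau_R$.}
If $d_T(p(x),p'(x))\leq3M$ for some $x\in\overline R$, fix such an $x$ and put
$\tau_R:=1$. This includes the case in which $R$ contains a fixed point of
$\wt f$.

Otherwise fix any $x\in\overline R$. A non-trivial generator from (c) has
translation length at most $M$ in $T$, and its axis passes within $M/2$ of both
$p(x)$ and $p'(x)$. So all these axes share a segment longer than $2M$. The
commutator of any two generators then fixes a point of $T$, and is trivial. The
group $F_R$ is not trivial, because the curves of $\mathcal C$ are not
contractible and $r\geq1$. Hence it is infinite cyclic. A suitable power
$\tau_R$ of a non-trivial generator satisfies $d_T(\tau_Rp(x),p'(x))\leq2M$.

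In both cases $\tau_R$ is central in $F_R$. So the function
$y\mapsto d_T(\tau_Rp(y),p'(y))$ is $F_R$-invariant, and by (d) it is at most
$5M$ on $\overline R$. The proposition follows with $k=\max(2W,5M+1)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:discs}]
Fix an integer $K>e^{h_0}$.

Suppose first that $\Sigma$ is not closed. If it is a disc, there is nothing to
prove. Otherwise $f\in\Ham(S)$ for a compact subsurface $S$ whose interior is
diffeomorphic to $\Sigma$. Embed $S$ in a closed surface and extend $f$ by the
identity. This does not change the entropy, so $f$ has growth at most $K$ by
Theorem \ref{T:Yomdin}. Propositions \ref{P:key} and \ref{P:untwist} give the
result.

Now let $\Sigma$ be closed. Then $f$ has a fixed point $z$ whose trajectory
under a Hamiltonian isotopy is contractible. On the sphere this follows from
the Lefschetz theorem, and in positive genus it is proved in \cite{CZ,Fl}.

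We construct an area-preserving map $\kappa=\kappa_1\kappa_2\kappa_3$,
supported in an arbitrarily small round disc of a Darboux chart about $z$,
which agrees with $f$ near $z$. Write $Df(z)$ as a rotation times a positive
symmetric matrix. The map $\kappa_1$ is the rotation, cut off radially. The
symmetric matrix is generated by a Hamiltonian $axy$ in rotated coordinates,
and $\kappa_2$ is generated by a cut-off of this Hamiltonian, so it preserves
the four quadrants. The remaining germ is tangent to the identity, and cutting
off its generating function gives a $C^1$-small map $\kappa_3$. Thus $\kappa$
changes the polar angle of every point by less than two turns. On the sphere,
$f\kappa^{-1}$ is supported in the disc $\Sigma\setminus\{z\}$, and so
$\|f\|_*\leq2$.

Assume that the genus is positive. The map $f$ lifts to a smooth diffeomorphism
of the real blow-up of $\Sigma$ at $z$. A circle diffeomorphism has zero
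entropy, so the lift has entropy $h(f)$ by the variational principle. Let $S$
be the blow-up cut along the exceptional circle. Then $f$ acts on $S$ with
growth at most $K$. Since the trajectory of $z$ is contractible, $f$ is
isotopic to the identity relative to $z$. This gives a lift $\wt f$ to $\wt S$
which commutes with $F$ and preserves each boundary line. By Proposition
\ref{P:key}, it is $k$-twist-like for some $A$ and $\mathcal C$.

Choose $\kappa$ to be supported in a collar of $\partial S$ which misses
$\mathcal C$, and in which the arcs of $A$ are almost radial. Its natural lift
moves $p(y)$ by an amount bounded in terms of $r$. So $\wt f\wt\kappa^{-1}$
satisfies the twist-like inequalities with the same $\tau_R$ and with a
constant depending only on $k$ and $r$. Near a boundary line it equals $c^n$,
where $c$ generates the stabilizer of the line and $n\in\Z$.

Add to $\mathcal C$ a further $|n|+1$ round circles about $z$, inside a
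neighborhood on which $f\kappa^{-1}$ is the identity. Compose $f\kappa^{-1}$
with one area-preserving Dehn twist in each of the $|n|$ annuli between them,
so that the lift becomes the identity near $\partial\wt S$. Call the result
$f'$. On each new annulus its lift is within one turn of a power of $c$. Hence
$\wt f'$ is $k'$-twist-like, with $k'$ depending only on $k$ and $r$. Moreover,
$f^{-1}f'$ is supported in a disc of $\Sigma$.

Remove from $S$ a still thinner collar, so that $\omega$ is an area form on $S$
and $f'\in\G(S)$. Compare an isotopy to $f'$ in $\G(S)$ with the Hamiltonian
isotopy to $f'$ in $\Sigma$ obtained from those of $f$ and $f^{-1}f'$. In both
the trajectory of $z$ is contractible. So the two trajectories of any point are
homotopic in $\Sigma$, and the two isotopies have the same flux. Since
$H_1(S;\R)\to H_1(\Sigma;\R)$ is an isomorphism, $f'\in\Ham(S)$. Proposition
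\ref{P:untwist} bounds $\|f'\|_*$, and $\|f\|_*\leq\|f'\|_*+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $g\in\Ham(\Sigma)$ be compactly supported in a disc. Cutting $\Sigma$ along
finitely many proper lines which miss the support, we obtain a disc of infinite
area which contains the support. By the theorem of Greene and Shiohama
\cite{GS}, this disc is symplectomorphic to the standard plane. Brandenbursky
and K\k{e}dra proved that every compactly supported Hamiltonian diffeomorphism
of the standard plane is a product of three autonomous ones \cite{BKe}. Hence
$\|g\|_{\Aut}\leq3$, and so $\|f\|_{\Aut}\leq3\|f\|_*$ for all
$f\in\Ham(\Sigma)$. The first assertion now follows from Theorem \ref{T:discs}.
Taking $h_0=0$ we get
$$\|f\|_{\Ent}\leq\|f\|_{\Aut}\leq N\|f\|_{\Ent}$$
for all $f\in\Ham(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:qm}]
Let $N$ be given by Theorem \ref{T:discs} for $h_0=1$. If $nh(f)\leq1$, then
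$n|\psi(f)|=|\psi(f^n)|\leq D_\psi\|f^n\|_*\leq ND_\psi$. If $h(f)=0$, let
$n\to\infty$. Otherwise take $n=\lfloor1/h(f)\rfloor\geq1/(2h(f))$.
\end{proof}

\subsection{Unboundedness}

We finish by checking that Theorem \ref{T:main} compares unbounded metrics in
positive genus. This is a consequence of the work of Bowden, Hensel and Webb.

\begin{prop}\label{P:unbounded}
If $\Sigma$ has positive genus, then the norms $\|\cdot\|_*$,
$\|\cdot\|_{\Aut}$ and $\|\cdot\|_{\Ent}$ are unbounded, whatever the area of
$\Sigma$.
\end{prop}

\begin{proof}
By Theorem \ref{T:discs} it is enough to treat $\|\cdot\|_*$. Let
$\overline\Sigma$ be the closed surface obtained by filling in the ends. In
\cite{BHW}, the construction of \cite{BF} is applied to the fine curve graph to
obtain a non-zero homogeneous quasi-morphism $\psi$ on
$\Diff_0(\overline\Sigma)$. Quasi-morphisms of this kind vanish on elements
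which fix a vertex. So $\psi$ vanishes on every diffeomorphism which preserves
a non-contractible simple closed curve, and in particular on those supported in
discs.

Let $g\in\Ham(\Sigma)$ be autonomous. Extend $\omega$ from a neighborhood of
the support of its Hamiltonian to $\overline\Sigma$, and approximate the
Hamiltonian by a Morse function with distinct critical values. This function
has a non-contractible regular level circle. So for every $n$ the map $g^n$ is
the product of a map preserving such a circle and a $C^1$-small map. The latter
is a product of boundedly many maps supported in discs. Thus $\psi(g^n)$ is
bounded, and $\psi(g)=0$. It follows that $|\psi(f)|\leq D_\psi\|f\|_*$ on
$\Ham(\Sigma)$.

It remains to see that $\psi$ is unbounded on $\Ham(\Sigma)$. Let
$S\subset\Sigma$ be a compact subsurface such that
$\overline\Sigma\setminus S$ is a disc, and let $z$ be a point of this disc.
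Take any $\varphi\in\Diff_0(\overline\Sigma)$. A path with distinct endpoints
is homotopic to an embedded arc, as one sees by dragging one end of a short arc
along it. So the trajectory of $z$ can be undone by two maps supported in
discs. After a third such factor and a conjugation, $\varphi$ is isotopic to
the identity with support in the interior of $S$.

Choose a cut system $A$ of $S$. By Moser's theorem, a factor supported in a
disc makes $\varphi$ area-preserving near $A$, and a factor supported in $U$
then makes it area-preserving everywhere. Finally, $r$ shears cancel its flux.
The result lies in $\Ham(S)$, and these operations change $\psi(\varphi)$ by at
most $(r+5)D_\psi$. Since $\psi$ is unbounded on $\Diff_0(\overline\Sigma)$, it
is unbounded on $\Ham(S)$.
\end{proof}

\end{document}
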